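\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.10in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}

\newcommand{\M}{\mathcal M}
\newcommand{\supp}{\operatorname{supp}}

\title[A short proof of rigidity for exact BH contractivity]
{A Short Proof of the Rigidity of Exact Contractivity in the Polynomial Bohnenblust--Hille Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46G25; Secondary 42A05}
\keywords{Bohnenblust--Hille inequality, exact contractivity, sparse polynomials, arithmetic progressions}

\begin{document}

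\begin{abstract}
Pellegrino and Teixeira proved that, for fixed $N\ge3$ and all large $m$,
the complex Bohnenblust--Hille constant of a set of $N$ monomials of degree
$m$ equals $1$ exactly when no three of the exponents form an arithmetic
progression. We give a short elementary proof of their theorem, including
the equality case and the description of the polynomials $P$ that violate
the constant-one inequality. The proof estimates a single Fourier
coefficient of $|P|^2$, chosen at the first large drop in the ordered
coefficient moduli of $P$. The resulting degree threshold is smaller than
the original one for every $N$. The same estimate gives their criterion in
terms of the two largest coefficients, and a truncated Blaschke factor shows
that the threshold in this criterion must grow at least exponentially in $N$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:introduction}

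In their solution of Bohr's problem on the convergence of Dirichlet series,
Bohnenblust and Hille \cite{BH} found a dimension-free estimate for the
coefficients of homogeneous polynomials. To state it, let
$\M_{m,n}$ be the set of vectors of $n$ nonnegative integers with sum $m$,
and let $\mathbb T$ be the unit circle. For a complex $m$-homogeneous
polynomial $P(z)=\sum_{\alpha\in\M_{m,n}}a_\alpha z^\alpha$, write
\[
 \supp P=\{\alpha:a_\alpha\ne0\},\qquad
 \|P\|_{\ell_p}=\Big(\sum_\alpha|a_\alpha|^p\Big)^{1/p},\qquad
 \|P\|_\infty=\max_{z\in\mathbb T^n}|P(z)|.
\]
By the maximum principle, $\|P\|_\infty$ is also the supremum of $|P|$ on
the unit polydisc. The Bohnenblust--Hille inequality reads
\[
 \|P\|_{\ell_{q_m}}\le D_m\|P\|_\infty,
 \qquad q_m:=\frac{2m}{m+1},
\]
where $D_m<\infty$ is the best constant valid for all $n$.

The constants $D_m$ were shown to grow at most exponentially by Defant,
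Frerick, Ortega-Cerd\`a, Ouna\"ies and Seip \cite{DFOOS}, and
subexponentially by Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS}.
Pellegrino and Teixeira \cite{PTGrowth} obtained a polynomial upper bound,
and also proved that $\liminf_{m}D_m\ge2$. In large degree, constants near
$1$ therefore require a restriction on $P$. One possibility is to bound the
number of variables in each monomial; the constants then tend to $1$
\cite{CNS,DGMMM}. Another is to choose the coefficients at random, in which
case the constant $1$ almost surely suffices in all large degrees
\cite{PTTypical}.

This note concerns the restriction studied in \cite{PT}, where the number of
monomials is fixed. For $\varnothing\ne\Lambda\subset\M_{m,n}$, put
\[
 D_m(\Lambda)=\sup\left\{\frac{\|P\|_{\ell_{q_m}}}{\|P\|_\infty}:
 P\ne0,\ \supp P\subseteq\Lambda\right\}.
\]
The two norms agree on monomials, so $D_m(\Lambda)\ge1$. By a
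\emph{progression} we mean a triple $\alpha-\beta,\alpha,\alpha+\beta$ in
$\mathbb Z^n$ with $\beta\ne0$; its \emph{center} is $\alpha$.
With the Fibonacci numbers $F_1=F_2=1$, $F_{j+2}=F_{j+1}+F_j$, define
\begin{equation}\label{eq:threshold}
 M_N:=(2N^2)^{F_{N+2}-1}\qquad(N\ge3).
\end{equation}
Our purpose is to give a short proof of the following theorem of Pellegrino
and Teixeira \cite[Theorem~A]{PT}, who proved it with a larger threshold.

\begin{mainresult}\label{thm:A}
Let $N\ge3$, $m\ge M_N$ and $n\ge2$, and let $\Lambda\subset\M_{m,n}$ have
$N$ elements.
\begin{enumerate}
\item[\textup{(1)}] Suppose that there is no progression in $\Lambda$. Then
$D_m(\Lambda)=1$. More precisely,
\begin{equation}\label{eq:contractivity}
 \|P\|_{\ell_{q_m}}\le\|P\|_\infty
\end{equation}
for all $P\ne0$ with $\supp P\subseteq\Lambda$, and the cases of equality
are exactly the monomials.

\item[\textup{(2)}] Suppose that there is a progression in $\Lambda$. Then
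\eqref{eq:contractivity} fails for some $P$ with $\supp P\subseteq\Lambda$,
so $D_m(\Lambda)>1$.

\item[\textup{(3)}] Suppose that $\supp P\subseteq\Lambda$ and that
\eqref{eq:contractivity} fails for $P$. Then $|a_\alpha|$ is maximal at
exactly one exponent $\alpha$, and $\supp P$ contains a progression with
center $\alpha$.
\end{enumerate}
\end{mainresult}

The proof gives slightly more in part~(3): the progression can be taken to
pass through the exponent of any second largest coefficient.

\begin{remark}\label{rem:threshold}
Theorem~\ref{thm:A} covers every degree covered in \cite{PT}. The threshold
in \cite[(3.1)--(3.2)]{PT} is at least $\log N/\log(1+\theta_N)>1/\theta_N$,
where
\[
 \frac1{\theta_N}=\Big(25N(N-1)\big(16(N-1)^3+1\big)\Big)^{2^{N-2}}
 \ge(25N^5)^{2^{N-2}}.
\]
Since $F_5=5$, $F_6=8$ and $F_{j+1}\le2F_j$, we have
$F_{N+2}-1\le2^{N-1}$ for $N\ge3$, and so $M_N\le(4N^4)^{2^{N-2}}$.
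For large $N$, the logarithm of the threshold drops from order
$2^N\log N$ to order $\varphi^N\log N$, where $\varphi=(1+\sqrt5)/2$.
\end{remark}

We also recover the second result of \cite{PT}, in a somewhat stronger form.

\begin{mainresult}\label{thm:B}
Let $M_N$ be as in \eqref{eq:threshold}, and let $\varphi=(1+\sqrt5)/2$.
\begin{enumerate}
\item[\textup{(1)}] Let $N\ge3$ and $m\ge M_N$. Let $P$ be an
$m$-homogeneous polynomial with at least two and at most $N$ terms, and let
$|a_1|\ge|a_2|$ be its two largest coefficient moduli. If
$|a_1|\le2N^2|a_2|$, then $\|P\|_{\ell_{q_m}}<\|P\|_\infty$.

\item[\textup{(2)}] Let $N\ge10$ and $N-1\le m\le\varphi^{N-2}/5$. Then
\eqref{eq:contractivity} fails for some $m$-homogeneous polynomial on
$\mathbb C^2$ with $N$ terms whose two largest coefficient moduli are equal.
Consequently, for $N\ge10$, any integer threshold valid in
part~\textup{(1)} or in Theorem~\textup{\ref{thm:A}(3)} exceeds
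$\varphi^{N-2}/5$.
\end{enumerate}
\end{mainresult}

In \cite[Theorem~B]{PT}, the factor $2N^2$ is replaced by the smaller number
$4(N-1)^{3/2}$, and the threshold is shown to be necessarily unbounded in $N$.

The proof of Theorem~\ref{thm:A} in \cite{PT}, the only earlier one known to
us, has two stages. The first shows that a polynomial violating
\eqref{eq:contractivity} is close to a monomial, by deleting terms one at a
time and following the defect in Parseval's inequality through the resulting
sequence of polynomials \cite[Lemmas~2.2 and~2.3]{PT}. The second divides by
that monomial, bounds the distance from the remaining coefficients to a real
subspace defined by reflections, and deduces a lower bound for their mass
\cite[Lemmas~2.4--2.6]{PT}. Binomials and the equality case are treated
separately.

We replace both stages by the choice of one frequency at which the Fourier
coefficient of $|P|^2$ has a dominant term. This suffices because
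interpolation between $\ell_1$ and $\ell_2$ bounds
$\|P\|_{\ell_{q_m}}^2-\|P\|_{\ell_2}^2$ by $N^2|a_1a_2|/m$. Unlike the bound
that comes from $\|P\|_{\ell_{q_m}}\le N^{1/(2m)}\|P\|_{\ell_2}$, this one
vanishes on monomials, so one inequality serves both near monomials and far
from them.

Several ingredients come from earlier work. The use of the positivity of
$\|P\|_\infty^2-|P|^2$ together with lexicographically extreme exponents is
from \cite[Lemma~2.2]{PT}, which adapts \cite[Lemma~3.8]{PTTypical}. In one
variable, the gain over Parseval's inequality from the two extreme
frequencies goes back to Newman, and to Queff\'elec for arbitrary
frequencies; see \cite[Sections~1 and~2]{Neuwirth}. The role of reflected
exponents and the trinomial that proves Theorem~\ref{thm:A}(2) are due to
\cite{PT}. Blaschke factors are used to build counterexamples in
\cite{PTGrowth,PT}, in the form of Fej\'er means of products in many
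variables. Cutting an ordered sequence at a large gap is a standard
pigeonhole device. No result from these papers is assumed below.

\section{Auxiliary results}\label{sec:auxiliary}

Fix $N\ge3$ and put $K=2N^2$. In this section, $P$ is an $m$-homogeneous
polynomial with $k$ terms, where $2\le k\le N$. After multiplying by a
scalar and ordering the terms, with ties broken arbitrarily, we write
\begin{equation}\label{eq:normal-form}
 P(z)=\sum_{j=1}^k a_jz^{\gamma_j},\qquad
 x_j:=|a_j|,\qquad 1=x_1\ge x_2\ge\dots\ge x_k>0,
\end{equation}
where $\gamma_1,\dots,\gamma_k\in\M_{m,n}$ are distinct. The Fourier
coefficient of $|P|^2$ at $\xi\in\mathbb Z^n$ is
\begin{equation}\label{eq:c-xi}
 c_\xi=\sum_{(u,v):\ \gamma_u-\gamma_v=\xi}a_u\overline{a_v}.
\end{equation}
The first lemma reduces \eqref{eq:contractivity} to finding one sufficiently
large $c_\xi$ with $\xi\ne0$. The second lemma finds it.

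\begin{lemma}\label{lem:one-coefficient}
For every $\xi\in\mathbb Z^n\setminus\{0\}$,
\[
 \|P\|_\infty^2-\|P\|_{\ell_{q_m}}^2\ge|c_\xi|-\frac{N^2x_2}{m}.
\]
\end{lemma}

\begin{proof}
The function $\|P\|_\infty^2-|P|^2$ is nonnegative on $\mathbb T^n$, so its
mean bounds the modulus of its Fourier coefficient at $\xi$, which is
$-c_\xi$. That is,
\begin{equation}\label{eq:positivity}
 \|P\|_\infty^2\ge\|P\|_{\ell_2}^2+|c_\xi|.
\end{equation}
Since $\frac1{q_m}=\frac1m+\frac12\big(1-\frac1m\big)$, H\"older's inequality
and the weighted arithmetic--geometric mean inequality give
\begin{align*}
 \|P\|_{\ell_{q_m}}^2
 &\le\big(\|P\|_{\ell_1}^2\big)^{1/m}\big(\|P\|_{\ell_2}^2\big)^{1-1/m}
 \le\frac1m\|P\|_{\ell_1}^2+\Big(1-\frac1m\Big)\|P\|_{\ell_2}^2\\
 &=\|P\|_{\ell_2}^2+\frac1m\sum_{u\ne v}x_ux_v
 \le\|P\|_{\ell_2}^2+\frac{N^2x_2}{m}.
\end{align*}
Subtract this from \eqref{eq:positivity}.
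\end{proof}

\begin{lemma}\label{lem:first-gap}
If $Kx_2\ge1$ or $2\gamma_1-\gamma_2\notin\supp P$, then
$|c_\xi|>N^2x_2/M_N$ for some $\xi\ne0$.
\end{lemma}

\begin{proof}
Put $x_0=1$ and $x_{k+1}=0$. Let $r\ge1$ be the least index with
\begin{equation}\label{eq:gap}
 x_{r+1}<\frac{x_{r-1}x_r}{K}.
\end{equation}
The index $k$ has this property, so $r\le k\le N$. We have $x_0=x_1=1$ and
$x_{s+1}\ge x_{s-1}x_s/K$ for $1\le s<r$. By induction,
$x_s\ge K^{1-F_{s+1}}$ for $0\le s\le r$, and therefore
\begin{equation}\label{eq:before-gap}
 x_{r-1}x_r\ge K^{2-F_{r+2}}\ge\frac{K}{M_N}.
\end{equation}
We claim that there are indices $i\ne j$ such that
\begin{enumerate}
\item[(a)] $x_ix_j\ge Kx_2/M_N$;
\item[(b)] $x_ux_v\le x_ix_j/K$ whenever $(u,v)\ne(i,j)$ and
$\gamma_u-\gamma_v=\gamma_i-\gamma_j$.
\end{enumerate}

If $r\ge2$, let $\gamma_i$ be the largest and $\gamma_j$ the smallest of
$\gamma_1,\dots,\gamma_r$ in lexicographic order. Then
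$x_ix_j\ge x_{r-1}x_r$, so (a) follows from \eqref{eq:before-gap} and
$x_2\le1$. Every other pair with $u,v\le r$ has a lexicographically smaller
difference. Hence a pair as in (b) has an index greater than $r$, and
\eqref{eq:gap} gives $x_ux_v\le x_{r+1}<x_ix_j/K$.

If $r=1$, then $Kx_2<1$, so $2\gamma_1-\gamma_2\notin\supp P$ by hypothesis.
Take $(i,j)=(2,1)$. Then $x_ix_j=x_2$, and (a) holds because $K\le M_N$.
For a pair as in (b), $v=1$ would force $u=2$, and $u=1$ would force
$\gamma_v=2\gamma_1-\gamma_2$. Hence $u,v\ge2$ and
$x_ux_v\le x_2^2<x_2/K$. This proves the claim.

Put $\xi=\gamma_i-\gamma_j\ne0$. The sum \eqref{eq:c-xi} has at most $N$
terms, since $u$ determines $v$. By (b) and then (a),
\[
 |c_\xi|\ge\Big(1-\frac NK\Big)x_ix_j>\frac{x_ix_j}2\ge\frac{N^2x_2}{M_N}.
 \qedhere
\]
\end{proof}

\section{Proof of Theorem A}\label{sec:proofA}

\begin{proof}
Monomials give equality in \eqref{eq:contractivity}. Any other nonzero
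polynomial with at most $N$ terms may be normalized as in
\eqref{eq:normal-form}. Since $m\ge M_N$, Lemmas~\ref{lem:one-coefficient}
and~\ref{lem:first-gap} show that
\begin{equation}\label{eq:key}
 \|P\|_{\ell_{q_m}}\ge\|P\|_\infty
 \quad\Longrightarrow\quad
 |a_1|>2N^2|a_2|\quad\text{and}\quad 2\gamma_1-\gamma_2\in\supp P.
\end{equation}
In that case $a_1$ is the only coefficient of maximal modulus, and
$\gamma_2,\gamma_1,2\gamma_1-\gamma_2$ is a progression in $\supp P$ with
center $\gamma_1$. This proves (3), and also (1) with its equality case.

For (2), let $\alpha-\beta,\alpha,\alpha+\beta$ be a progression in
$\Lambda$. Following \cite[Lemma~2.1]{PT}, take
$P(z)=z^\alpha+\varepsilon z^{\alpha+\beta}-\varepsilon z^{\alpha-\beta}$.
On $\mathbb T^n$ the number $z^\beta-z^{-\beta}$ is purely imaginary and has
modulus at most $2$. As $q_m<2$, for small $\varepsilon>0$ we get
\[
 \|P\|_\infty^2\le1+4\varepsilon^2<1+2\varepsilon^{q_m}
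 \le(1+2\varepsilon^{q_m})^{2/q_m}=\|P\|_{\ell_{q_m}}^2.
 \qedhere
\]
\end{proof}

\section{Proof of Theorem B(1)}\label{sec:proofB1}

\begin{proof}
The implication \eqref{eq:key} holds for every $m$-homogeneous polynomial
with at least two and at most $N$ terms. If $|a_1|\le2N^2|a_2|$, its
conclusion is false, so $\|P\|_{\ell_{q_m}}<\|P\|_\infty$.
\end{proof}

\section{Proof of Theorem B(2)}\label{sec:proofB2}

We truncate a single Blaschke factor, with its zero placed so that the first
two Taylor coefficients have the same modulus.

\begin{proof}
Put $a=1/\varphi$, so that $a+a^2=1$. The function
\[
 b(w)=\frac{a-w}{1-aw}=a-\sum_{j\ge1}a^jw^j=:\sum_{j\ge0}b_jw^j
\]
has modulus $1$ on $\mathbb T$, so $\sum_j|b_j|^2=1$. Since $0<|b_j|\le a$
and $q_m<2$, we have $|b_j|^{q_m}\ge a^{q_m-2}|b_j|^2$. Summing over $j$ and
using $\log\varphi>2/5$, we obtain
\begin{equation}\label{eq:blaschke}
 \Big(\sum_{j\ge0}|b_j|^{q_m}\Big)^{1/q_m}
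 \ge a^{1-2/q_m}=\varphi^{1/m}>1+\frac2{5m}.
\end{equation}
As $m\ge N-1$, the formula
\[
 P(z_1,z_2)=\sum_{j=0}^{N-1}b_jz_1^jz_2^{m-j}
\]
defines an $m$-homogeneous polynomial with $N$ terms. Its two largest
coefficient moduli are $|b_0|=|b_1|=a$. The omitted coefficients satisfy
\[
 t:=\sum_{j\ge N}|b_j|=\frac{a^N}{1-a}=\varphi^{2-N}\le\frac1{5m}.
\]
On $\mathbb T^2$, the polynomial $P$ differs from $z_2^m\,b(z_1/z_2)$ by at
most $t$. The omitted coefficients also have $\ell_{q_m}$ norm at most $t$.
Hence \eqref{eq:blaschke} and the triangle inequality give
\[
 \|P\|_{\ell_{q_m}}>1+\frac2{5m}-t\ge1+t\ge\|P\|_\infty.
\]

Finally, $N-1\le\varphi^{N-2}/5$ for every $N\ge10$, because $\varphi^8>45$
and $N/(N-1)<\varphi$. We may thus take $m=\lfloor\varphi^{N-2}/5\rfloor$.
In this degree the conclusions of Theorem~\ref{thm:B}(1) and
Theorem~\ref{thm:A}(3) fail for $P$, which gives the lower bound on the
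threshold.
\end{proof}

\end{document}
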